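\documentclass[a4paper,aps,amsmath,amssymb,10pt,twocolumn]{revtex4}
\begin{document}
\title{Exact exponents for the double criticality of the SK-model at $T=0$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
The two critical points $a=0$ and $a=\infty$ of the SK spin glass at $T=0$, first inferred from finite orders of replica symmetry breaking (RSB), are established for the exact solution. We prove that the local susceptibility has a nonnegative Fourier transform in the cavity field $h$, so that its strip of analyticity ends at an {\it edge} $h=\pm iY$. For $0<a<\infty$ the edge moves differentiably and carries a singularity of order two. At $a=\infty$ it reaches the real axis like $1/a$. At $a=0$ it has a {\it square-root cusp} and the order of the singularity {\it jumps to four}. This last singularity is absent at every finite RSB-order. We derive its rounding together with the discrete spectrum of block size ratios at $a=0$.
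\end{abstract}
\maketitle

Frustration can keep an ordered phase critical down to zero temperature. The standard example is the spin glass of Sherrington and Kirkpatrick (SK) \cite{SK}, whose ground-state energy is given by Parisi's scheme of replica symmetry breaking (RSB) \cite{Parisi,Talagrand,AC}. At $T=0$ the scheme is described by an order function $q(a)$, where $a$ is the block size divided by the temperature. From solutions with up to 42 steps, Oppermann, Schmidt and Sherrington \cite{OSS} concluded that $a=0$ and $a=\infty$ are two inequivalent critical points. Their evidence was that ratios of neighbouring block sizes remain discrete there as the RSB-order $\kappa$ grows. The calculation was later extended to 200 steps and to scaling in field and temperature \cite{OS}. Pankov \cite{Pankov} found a scaling solution near $a=\infty$.

Rigorous work has since shown that infinitely many steps are needed \cite{ACZ}, that the overlaps fill an interval \cite{Lopatto,Chen,OpenAI}, and that the inverse function $a(q)$ is smooth on $[0,1)$, including $q=0$ \cite{Chen}. This leaves the status of $a=0$ open. The ratios $l/(l+1)$ found there are those of any equidistant grid, and do not by themselves imply a singularity at $\kappa=\infty$ in zero field.

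This letter shows that the exact solution is singular at both ends and determines the exponents. The quantity which reveals this is the nearest singularity of the local susceptibility in the complex cavity field. It is an analogue of the Yang-Lee edge \cite{LY,Fisher}, and should be distinguished from the zeros of the partition function in a uniform field \cite{Matsuda}. As a function of the overlap, the edge has no third critical point.

We consider ${\cal H}=\sum_{i<j}J_{ij}\sigma_i\sigma_j$ with $\sigma_i=\pm1$ and independent centered Gaussian couplings of variance $1/N$. For a nonnegative, nondecreasing, right-continuous and integrable function $a(q)$, let
\begin{equation}
\partial_q\Phi+\tfrac12\Phi''=\tfrac12a(q)(1-\Phi'^2),\qquad \Phi(1,h)=|h|.
\label{pde}
\end{equation}
Primes denote $h$-derivatives, and dots will denote $q$-derivatives. The ground-state energy per spin is minus the minimum over $a$ of $\Phi(0,0)+\frac12\int_0^1(1-q)a\,dq$ \cite{AC}. We write
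\[
m=\Phi',\quad \chi=\Phi'',\quad W=1-m^2,\quad \psi=e^{a\Phi}.
\]
Thus $m$ and $\chi$ are the magnetization and susceptibility of a spin with cavity field $h$, in a cluster of states with overlap $q$. Brackets denote the average over the process $dh=am\,dq+dB_q$, where $B_q$ is Brownian motion and $h=0$ at $q=0$. A function $a$ with finitely many values is called a staircase.

Two inputs are taken from Ref.~\cite{Chen} (Theorem 1.3 and Sec.~3.1). First, the minimizer, which we call the exact solution, is smooth and strictly increasing on $[0,1)$, with $a(0)=0$ and $\langle m^2\rangle=q$. Second, $\Phi$ is even and convex, $m\to\pm1$ as $h\to\pm\infty$, and Eq.~(\ref{pde}) is stable. By this we mean that if $a_n\to a$ in $L^1$ and convex 1-Lipschitz final data converge uniformly, then $\Phi$ and its $h$-derivatives converge locally uniformly in $q<1$. The derivatives stay bounded, uniformly in $n$ and $h$, away from $q=1$. It\^o's formula then gives the familiar relations \cite{SD}
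\begin{equation}
\langle W\rangle=1-q,\quad\langle\chi^2\rangle=1,\quad
2a\langle\chi^3\rangle=\langle\chi'^2\rangle
\label{marg}
\end{equation}
for the exact solution.

Let $Y(q)$ be the half-width of the largest strip around the real axis in which $\chi(q,\cdot)$ is holomorphic. The symbol $\asymp$ means that a ratio is bounded above and below by positive constants, and $\simeq$ that it tends to one. We prove the following for the exact solution.

(i) {\it For each $q<1$, $\chi(q,\cdot)$ has a nonnegative Fourier transform, $0<Y<\infty$, and $\pm iY$ are singular points.}

(ii) {\it On $0<q<1$ the edge $Y(q)$ is nonincreasing and continuously differentiable, and}
\begin{equation}
\chi(q,iy)\simeq\frac{1}{a\,(Y-y)^2},\qquad y\uparrow Y.
\label{r2}
\end{equation}

(iii) {\it As $q\to1$ one has $a\to\infty$ and $Y\asymp1/a$.}

(iv) {\it With $Y_0=Y(0)$, as $a\to0$ and $y\uparrow Y_0$ respectively,}
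\begin{equation}
Y_0-Y\asymp\sqrt a,\qquad \chi(0,iy)\asymp(Y_0-y)^{-4}.
\label{r4}
\end{equation}

(v) {\it Take solutions of the $\kappa$-RSB equations, with smallest overlap $q_{\min}>0$, that converge in $L^1$ to the exact solution. The ratio of the $l$-th to the $(l+1)$-th smallest nonzero block size tends to $l/(l+1)$. Their susceptibility $\chi^{(\kappa)}(0,\cdot)$ is entire, and there are $b_\kappa\to Y_0$ such that, uniformly for large $\kappa$ and $0\le y\le b_\kappa$,}
\begin{equation}
\chi^{(\kappa)}(0,iy)\asymp\left(b_\kappa-y+\sqrt{q_{\min}}\right)^{-4}.
\label{r5}
\end{equation}

The starting point is a positivity property of Eq.~(\ref{pde}) that holds for every $a(q)$. Call a real, even, continuous function PD if it is positive definite, i.e.\ the Fourier transform of a finite positive measure. A PD function attains its largest modulus at the origin. The class is closed under sums, products, Gaussian smoothing and locally uniform limits, and it contains $\cosh^{-p}$ for all $p>0$. We claim that
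\[
j=\psi\,(\chi-aW)=(\psi''-a^2\psi)/a,\qquad\omega=\psi W
\]
are PD, and that $j\ge0$ pointwise. Pointwise inequalities of this kind appear in Refs.~\cite{Lopatto,Chen}; to our knowledge the positive definiteness is new.

Suppose first that $a>0$ and $j$ is PD. Inverting $\partial_h^2-a^2$ gives
\begin{equation}
\psi=A\cosh ah-f,\qquad f=\tfrac12e^{-a|\cdot|}*j,
\label{rep}
\end{equation}
where $f$ is PD and $A=\psi(0)+f(0)>|f|$. The binomial series for $\psi^{-p}$ in powers of $f/(A\cosh ah)$ has positive coefficients. Hence $\psi^{-p}$ is PD for every $p>0$.

Now take a positive staircase and replace $|h|$ by $\beta^{-1}\ln(2\cosh\beta h)$ with $\beta\ge\max a$. We proceed downwards in $q$, starting with the value $a=\beta$ at $q=1$, where $j=0$ and $\omega=2/\cosh\beta h$. At a step $a\to ra$, with block size ratio $0<r<1$,
\[
j\to\psi^{r-1}[\,j+(1-r)a\omega\,],\qquad\omega\to\psi^{r-1}\omega,
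\]
which preserves the claim. Between steps, with ${\cal L}=-\partial_q-\frac12(\partial_h^2-a^2)$,
\[
{\cal L}\psi=0,\qquad{\cal L}j=0,\qquad{\cal L}\omega=(j+a\omega)^2/\psi.
\]
So $j$ stays PD and nonnegative, and $1/\psi$ stays PD. From $j\ge0$ we obtain
\begin{equation}
\omega'=\psi m(aW-2\chi)\le-am\omega,\qquad h\ge0,
\label{om}
\end{equation}
so $\omega$ is bounded. On short intervals of fixed length it is therefore the uniform limit of the Picard iterates of its equation, and every iterate is PD. This proves the claim for such staircases. Stability extends it to the data $|h|$ and to every $a(q)$.

In particular $W$, $\chi-aW$, $\chi$ and $\psi\chi=j+a\omega$ are all PD. Differentiating Eq.~(\ref{pde}) twice gives $-\partial_q\chi=\frac12\chi''-\frac a2W''$. The last term has a nonnegative Fourier transform. Thus $\hat\chi=\int e^{-ikh}\chi\,dh$ satisfies
\begin{equation}
\hat\chi(s,k)\ge e^{-k^2(q-s)/2}\hat\chi(q,k)\ge0,\qquad s<q\le1,
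\label{mono}
\end{equation}
with $\hat\chi(1,k)=2$ \footnote{Positivity in Fourier space is a known device for producing blow-up \cite{MS}. The motion of complex singularities has long been studied for Burgers' equation, which is the equation for $m$ at constant $a$ \cite{SSF,VDH}.}.

We next pass to the imaginary axis and define
\[
X(q,y)=\int\frac{dk}{2\pi}\,e^{ky}\hat\chi(q,k),\qquad M(q,y)=\int_0^yX\,dy.
\]
A PD function is holomorphic in a strip exactly when its Fourier integral converges there, and it is singular where the boundary of the maximal strip meets the imaginary axis \cite{Lukacs}. Hence $Y$ is the abscissa of convergence of $X$. For $0\le y<Y$ we have $\chi(iy)=X$, $m(iy)=iM$ and $|\chi(x+iy)|\le X$. This gives (i), apart from $0<Y<\infty$, which is shown below.

The value of the PD function $\chi-aW$ at $iy$ is a positive superposition of $\cosh ky$. It is therefore nonnegative, nondecreasing and convex in $y\ge0$. The first two properties read
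\begin{equation}
X\ge a(1+M^2),\qquad X_y\ge2aMX.
\label{ric}
\end{equation}
Since $M_y=X$, they imply $Y\le\pi/(2a)$ and $aM\le1/(Y-y)$. Convexity of $X$ gives $X^2-X(q,0)^2\le2MX_y$. Multiplying this by the second inequality in (\ref{ric}) and then integrating in $y$, we find
\begin{equation}
\frac{X_y}{X}\ge\frac12\sqrt{aX},\qquad Y-y\le\frac4{\sqrt{aX}},
\label{amp}
\end{equation}
whenever $X\ge2X(q,0)$.

The dependence on $q$ is first studied for staircases. Below a step, $\psi$ is a Gaussian convolution and hence entire. If $a>0$, Eq.~(\ref{rep}) and $|f(x+iy)|\le f(iy)$ show that $Y$ is the first zero of $\psi(iy)$. This zero is simple, because $\psi(iy)$ is concave up to it. If $a=0$, then $\chi$ itself is entire. As a step is approached from below, the Gaussian factor in Fourier space tends monotonically to one, so $X$ has no jump. Thus $X$, set equal to $\infty$ for $y\ge Y$, is continuous with values in $(0,\infty]$. Where it is finite,
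\begin{equation}
X_q=\tfrac12X_{yy}-aMX_y-aX^2\ge0,
\label{xeq}
\end{equation}
with right derivatives at the steps. The sign is the convexity of $(\chi-aW)(iy)$ noted above.

Equation (\ref{xeq}) yields a Harnack inequality of Li-Yau type \cite{LiYau}. Put $w=\ln X$ and follow a straight line with $dy/dq=-v\le0$. Cauchy-Schwarz gives $X_{yy}/X\ge w_y^2$, and (\ref{ric}) gives $a^2M^2\le aX$. Hence
\[
\frac{dw}{dq}\ge\tfrac12w_y^2-(v+aM)w_y-aX\ge-v^2-2aX.
\]
Let $s<q$ and $y,\Delta\ge0$, put $L=e^{1+\Delta^2/(q-s)}$, and let $\bar a$ be the maximum of $a$ on $[s,q)$. If $2\bar a(q-s)LX(q,y)<1$, then $X$ cannot reach $LX(q,y)$ on the segment from $(q,y)$ to $(s,y+\Delta)$. Therefore
\begin{equation}
X(s,y+\Delta)\le L\,X(q,y).
\label{har}
\end{equation}

We can now locate the edge. Fix a base point $q_*<1$, write $q=q_*+t$, and abbreviate $X(q_*+t,y)$ by $X[t,y]$. Suppose that a staircase satisfies, with $p=0$ or $p=1$,
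\begin{equation}
c_1t^p\le a\le c_2t^p\quad(\epsilon\le t\le t_0),\qquad X[t_0,0]\le c_2.
\label{hyp}
\end{equation}
Decrease $t_0$ if necessary so that $t_0^{-1-p}\ge2c_2$, and let $\epsilon\le t_0/4$ be small. All constants in this argument depend only on $c_1,c_2,t_0$.

Define $Z(t)>0$ by $X[t,Z(t)]=t^{-1-p}$. For a large constant $K$, let $b$ be the minimum of $Z(t)+K\sqrt t$ over $[\epsilon/4,t_0]$, attained at $t_1$. On that interval
\begin{equation}
X[t,b-K\sqrt t]\le t^{-1-p}
\label{bar}
\end{equation}
wherever $b\ge K\sqrt t$, with equality at $t_1$. The bound $Z\le\pi/(2a)$ at $t_0/4$ shows that $b<K\sqrt{t_0}$ for large $K$. Hence $t_1<t_0$.

The key step is to show that $t_1<\epsilon$. Assume the contrary. At the point of contact let $k_1=X_y/X$ and $k_2=X_{yy}/X$. These are the first two moments of $k$ in the normalized weight $e^{ky}\hat\chi$. The right derivative of (\ref{bar}) at $t_1$ gives $X_q\le vX_y$, with $v=K/(2\sqrt{t_1})$. By (\ref{ric})--(\ref{xeq}),
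\[
\tfrac12k_2\le(v+aM)k_1+aX\le(v+3\sqrt{aX})\,k_1,
\]
where $c_1\le aXt_1\le c_2$ and $k_1\sqrt{t_1}\ge\frac12\sqrt{c_1}$. We now follow the curve $y=b-K\sqrt t$ down to $t_1/4$. Equation (\ref{mono}) and Jensen's inequality give
\begin{align*}
\ln\frac{X[t_1/4,\,b-K\sqrt{t_1}/2]}{t_1^{-1-p}}
&\ge\frac K2\sqrt{t_1}\,k_1-\frac38t_1k_2\\
&\ge\frac{\sqrt{c_1}}{16}\,(K-18\sqrt{c_2}).
\end{align*}
For large $K$ this exceeds $\ln16$, whereas (\ref{bar}) bounds it by $\ln4^{1+p}$. Hence $t_1<\epsilon$, and consequently $X[t_1,b]>\epsilon^{-1-p}$.

This forces a matching lower bound at every larger scale. Let $2\epsilon\le t\le t_0$ and $y=\max(b-2K\sqrt t,0)$, and put $\delta=e^{-1-8K^2}/\max(1,2c_2)$. If $X[t,y]$ were below $\delta t^{-1-p}$, then (\ref{har}) would give $X[t_1,b]<t^{-1-p}$, which is false. So
\[
X[t,y]\ge\delta\,t^{-1-p}.
\]
At a small fixed $t$ this excludes $y=0$, because $X[t,0]\le c_2$. Thus $b$ is bounded away from zero.

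Now take $y=b-2K\sqrt t\ge0$. By (\ref{bar}), wave numbers $|k|>R/\sqrt t$ contribute at most $2e^{-RK}t^{-1-p}$ to $X[t,y]$. Choose $R$ with $2e^{-RK}=\delta/2$. Applying (\ref{mono}) to the remaining wave numbers gives $X[0,y]\ge\frac\delta2e^{-R^2/2}t^{-1-p}$. An upper bound of the same order follows from (\ref{bar}) and $X_q\ge0$. Altogether
\begin{equation}
X(q_*,b-d)\asymp d^{-2-2p},\qquad 2K\sqrt{2\epsilon}\le d\le b.
\label{sc}
\end{equation}

To reach the exact solution, let $B=\chi''(0,0)^2$. This is positive, since $\hat\chi\ge0$ and $\hat\chi\not\equiv0$. As $q\to0$ we have $\langle\chi'^2\rangle\simeq Bq$ and $\langle\chi^3\rangle\to1$. Equation (\ref{marg}) then gives the known linear law $a\simeq Bq/2$ \cite{SD,CR}. The staircases $a_n(q)=a(\lfloor nq\rfloor/n)$ therefore satisfy (\ref{hyp}) with $\epsilon=1/n$. Here $p=1$ at $q_*=0$, and $p=0$ for $0<q_*<1$, with constants that are locally uniform on $(0,1)$.

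Take a subsequence along which $b$ converges. By (\ref{bar}), (\ref{sc}) and Vitali's theorem, the susceptibilities converge throughout the corresponding strips. In the limit (\ref{sc}) holds for all $0<d\le b$. This identifies the limit of $b$ as $Y(q_*)$, for every subsequence. Hence $0<Y<\infty$, which completes (i). The monotonicity of $X$ in $q$ and the bound (\ref{bar}) also pass to the limit, so
\begin{equation}
0\le Y(q_*)-Y(q_*+t)\le K\sqrt t,\qquad t\le t_0.
\label{hol}
\end{equation}

At $q_*=0$, Eq.~(\ref{sc}) is the fourth-order law in (\ref{r4}), and (\ref{hol}) is the upper bound on the cusp. For the lower bound put $y=Y_0-\eta\sqrt q$. If $y<Y(q)$, then $X(q,y)\ge X(0,y)\ge c\,\eta^{-4}q^{-2}$. Here and below $c,C$ are positive constants. By (\ref{amp}), $Y(q)-y\le C\eta^2\sqrt q$, which is less than $\eta\sqrt q/2$ for a small fixed $\eta$. In either case $Y_0-Y(q)\ge\eta\sqrt q/2$. Since $a\asymp q$, this proves (iv).

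For $0<q<1$ the square root in (\ref{hol}) can be improved. We have
\[
\partial_q\psi+\tfrac12\psi''=S,\qquad S=\tfrac12a^2\psi+(\dot a/a)\,\psi\ln\psi.
\]
Inside the strip, Eq.~(\ref{rep}) has $|f|<A|\cosh ah|$, so $|{\rm Im}\ln\psi|\le\pi$. Hence $\psi$ and $S$ are bounded by $Ce^{C|x|}$, where $h=x+iy$, locally uniformly in $q$. With $G_t$ the Gaussian kernel of variance $t$, and $t_0$ small,
\begin{equation}
\psi(q)=G_{t_0}*\psi(q+t_0)-\int_0^{t_0}G_t*S(q+t)\,dt.
\label{duh}
\end{equation}
For $0\le y\le Y(q)$, shift the convolution with $G_t$ to the line of height $y-(K+1)\sqrt t$. By (\ref{hol}) this line lies at least $\sqrt t$ inside the strip at $q+t$. On it, $G_t$ and $G_t'$ have integrals of order $1$ and $t^{-1/2}$, even with the exponential weight. So $|\psi'|\le Ce^{C|x|}$ up to the edge.

On the same line, $aM\le1/(Y-y)$ gives $|\ln\psi|\le C(1+|x|+|\ln t|)$. Thus $|S'|\le Ce^{C|x|}(1+|\ln t|)$. Differentiate (\ref{duh}) twice, placing one derivative on $S$. The integrand is then $O(t^{-1/2}|\ln t|)$. By dominated convergence, $\psi$, $\psi'$ and $\psi''$ are jointly continuous in $(q,h)$ up to the edge.

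Equation (\ref{sc}) with $p=0$ and $aX=-\partial_y^2\ln\psi(iy)$ show that $\psi(iY)=0$. Concavity of $\psi(iy)$ gives $\psi_y<0$ there, and (\ref{r2}) follows. The function $S$ vanishes at the edge, so $\partial_q\psi$ is continuous up to it as well. Differentiating $\psi(q,iY(q))=0$ gives the continuous velocity $\dot Y=-\psi_{yy}/(2\psi_y)$. This proves (ii).

At $a=\infty$ we already have $Y\le\pi/(2a)$. The opposite bound needs Pankov's law $1-q\propto a^{-2}$ \cite{Pankov} only up to constants, and we derive it in that form. Put $\lambda=\chi(q,0)=\max_h\chi$. Then $\lambda\ge a$ by (\ref{ric}), and $\lambda\ge c(1-q)^{-1/2}$ by (\ref{mono}).

As in Refs.~\cite{Lopatto,Chen}, write the density of $h$ as $P=\psi\rho$. The factor $\rho$ is even and log-concave. Indeed, for staircases it arises from a point mass by Gaussian smoothing and multiplication by negative powers of $e^\Phi$, and the property survives limits.

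For $q$ near one we have $\rho(2/\lambda)\ge e^{-4}\rho(0)$. Otherwise $\rho$ would decay at rate at least $2\lambda$ beyond $2/\lambda$, while $1\le\psi/\psi(0)\le e^{\lambda|h|}$. A fixed fraction of $P$ would then lie in $|h|\le1/(2\lambda)$, where $W\ge3/4$. This contradicts $\langle W\rangle=1-q$.

Since $\int_0^\infty\chi\,dh=1$, $\chi$ drops to $\lambda/2$ somewhere in $[0,2/\lambda]$. Cauchy-Schwarz and (\ref{marg}) give
\[
c\,P(0)\lambda^3\le\langle\chi'^2\rangle=2a\langle\chi^3\rangle\le2a\lambda.
\]
Also $1=\langle\chi^2\rangle\le2\lambda P(0)$, because $\rho$ and the PD function $\psi\chi$ are largest at the origin. Therefore $a\asymp\lambda$ and $P(0)\asymp1/\lambda$.

Finally, (\ref{om}) gives $\omega\le\psi(0)^2/\psi$, and $j\ge0$ gives $\psi\ge\psi(0)\cosh ah$. Hence $1-q=\int\rho\,\omega\,dh\le\pi P(0)/a$. We conclude that $a\asymp\lambda\asymp(1-q)^{-1/2}$. Apply (\ref{har}) to the staircases $a_n$, from $(q+t,0)$ to $(q,\sqrt t)$, with $t$ a small fixed multiple of $1-q$. In the limit it gives $Y\ge\sqrt t\ge c/a$, which proves (iii).

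We turn to finite RSB-order. In the scheme of Ref.~\cite{OSS}, $a=0$ below $q_{\min}$, so $\chi^{(\kappa)}(0,\cdot)$ is entire. Put $g=\langle m^2\rangle-q$. The $\kappa$-RSB equations state that $g$ vanishes at each step, and has zero integral over each interval on which $a$ is a positive constant. The derivative $\dot g=\langle\chi^2\rangle-1$ is continuous. Between steps,
\begin{align*}
\ddot g&=\langle\chi'^2\rangle-2a\langle\chi^3\rangle,\\
\dddot g&=\langle\chi''^2-12a\chi\chi'^2+6a^2\chi^4\rangle.
\end{align*}
The exact $a(q)$ is continuous and strictly increasing, so the intervals shrink as $\kappa\to\infty$. By stability, $\dddot g\simeq B$ and $\langle\chi'^2\rangle\simeq Bq$, uniformly as $q\to0$ and $\kappa\to\infty$.

On an interval $[u,u+\Delta]$ with $a>0$, integration by parts gives
\[
\dot g(u)=\frac1{\Delta^2}\int_0^\Delta s(\Delta-s)^2\,\dddot g(u+s)\,ds\simeq\frac{B\Delta^2}{12}.
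\]
The mirrored formula gives the same value at $u+\Delta$. On the lowest interval $g(0)=\ddot g(0)=g(q_{\min})=0$, whence
\[
\dot g(q_{\min})=\int_0^{q_{\min}}\frac{q_{\min}^2-s^2}{2q_{\min}}\,\dddot g(s)\,ds\simeq\frac{Bq_{\min}^2}{3}.
\]
By continuity of $\dot g$, the first interval above $q_{\min}$ has length $\simeq2q_{\min}$, and each further interval has asymptotically the length of its predecessor.

On each of them $\int_0^\Delta s(\Delta-s)\,\ddot g(u+s)\,ds=0$. So $\ddot g$ vanishes asymptotically at the midpoint, and there $a\simeq Bq/2$. For fixed $l$, the $l$-th smallest block size is thus $\simeq lBq_{\min}$. This is the spectrum seen numerically in Refs.~\cite{OSS,OS}.

The same estimates give $a\asymp q$ on $[q_{\min},t_0]$ for a small fixed $t_0$. Hence (\ref{sc}) applies with $p=1$ and $\epsilon=q_{\min}$, and $b_\kappa\to Y_0$ as before. It remains to treat $d=O(\sqrt{q_{\min}})$. There the lower bound in (\ref{r5}) follows from monotonicity in $y$. The upper bound follows from (\ref{bar}) at $t=q_{\min}$ and from (\ref{har}) with $\bar a=0$. This proves (v).

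The exponents can also be read from real fields. By (i), $\chi=\sum_n(-1)^n\chi_{2n}h^{2n}$ with all $\chi_{2n}>0$, so the nonlinear susceptibilities alternate in sign at every order. The partial sums $\sum_{n\le N}\chi_{2n}Y^{2n}$ are of order $N^2$ for $a>0$ and of order $N^4$ for $a=0$ \footnote{If $c_n\ge0$ and $\sum c_ne^{-nx}\asymp x^{-\alpha}$, the choice $x=1/N$ bounds the partial sum above by $CN^\alpha$. For the lower bound take $x=R/N$ with $R$ large. The terms $n>N$ then contribute at most $Ce^{-R/2}(N/R)^\alpha$, less than half of the total.}. If we insert the numerical law $q_{\min}\approx1.03/\kappa$ of Ref.~\cite{OS}, which is not proved here, Eq.~(\ref{r5}) gives two further finite-RSB exponents. The singularity is rounded over a width $\kappa^{-1/2}$, and the susceptibility at the edge grows as $\kappa^2$.

In summary, the double criticality of the SK-model at $T=0$ is a property of the exact solution in zero field. In terms of the pseudotime $1/a$ of Ref.~\cite{OSS}: (1) the edge leaves the real axis linearly at short pseudotimes; (2) it moves differentiably with the overlap at all intermediate ones, including the invariance point reported near $a=0.401$; (3) it approaches a finite limit as the inverse square root of pseudotime, and there the order of the singularity changes from two to four. The lowest level of the discrete spectrum at $a=0$ sets the scale on which finite RSB rounds this singularity.

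Several questions remain. The laws at the two critical points are two-sided bounds, and we have not shown that their amplitudes converge. The singularity at $a=0$ is established for the local susceptibility; whether it also makes the Taylor series of $q(a)$ diverge is open. The discrete spectrum at $a=\infty$ has not been treated. The positivity argument holds for any order function and also at positive temperature, so it may be of use for these problems too.

\end{document}
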